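# The Likelihood Ratio Test for the Order of Multivariate Normal Mixtures with Unrestricted Mixing Proportions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the likelihood ratio test of $M_0$ components against any number $M>M_0$ in $d$-variate heteroscedastic normal mixtures with a compact parameter space. We derive the asymptotic null distribution when either the mixing proportions are bounded below or the admissible covariance matrices stay below the threshold of infinite Fisher information. Above the threshold, with unrestricted proportions, the statistic behaves differently. When the parameter space is large and one true covariance matrix dominates the others, as in every test of homogeneity, the statistic is asymptotic to $(M-M_0)\frac{d(d+1)}4\log\log n$. We also find the constant when the threshold is crossed in only some directions. Without a dominant component the rate on a large parameter space is the same, but the constant can be strictly larger.

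## 1 Introduction

Testing the order of a normal mixture with unknown, unequal covariance matrices is difficult for two reasons. The normal density satisfies the heat equation, so the model is not strongly identifiable. In addition, the Fisher information for a mixing proportion is infinite when the added component is too dispersed (Chen and Li, 2009).

General limit theorems for the likelihood ratio test statistic (LRTS) are given by Dacunha-Castelle and Gassiat (1999), Liu and Shao (2003), Azaïs et al. (2009) and Ekvall et al. (2026). They require identifiability or uniformity conditions that must be verified model by model. Gassiat and van Handel (2014) determine the local geometry of location mixtures. Le et al. (2026) treat an arbitrary number of redundant components under strong identifiability, and note that normal mixtures with unknown scales need a separate analysis.

The closest work is Kasahara and Shimotsu (2019). They derive the null distribution of the LRTS for $M_0$ against $M_0+1$ components when all mixing proportions are bounded away from zero, and they construct an EM test with the same limit. Univariate predecessors are Chen and Li (2009), Chen et al. (2012) and Kasahara and Shimotsu (2015). Battey et al. (2024) study infinite information in mixtures of two known densities.

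This paper removes both the restriction to one redundant component and the lower bound on the proportions. We first obtain a limit distribution for every $M>M_0$, with explicit forms in two cases. We then find the rate at which infinite Fisher information makes the LRTS diverge. Divergence is known for *unbounded* parameter spaces, where the rate is also $\log\log n$ (Hartigan, 1985; Bickel and Chernoff, 1993; Liu et al., 2003; Liu and Shao, 2004). Here it occurs on a compact space, and the constant grows quadratically with the dimension.

Unlike Kasahara and Shimotsu (2019), we have no covariates, and we keep the likelihood bounded by compactness rather than by a penalty. In the divergent case we obtain the leading term, but not a second-order limit distribution.

Section 2 gives the limit distributions and Section 3 the divergence results. Appendix A proves the propositions. It uses the lemmas of Appendices B and C, which do not depend on it.

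Throughout, $f_*$ is the true density. $E$ and $\|\cdot\|$ denote the expectation and the $L^2$ norm under $f_*$, and $\|u\|_1:=\int|u|\,dx$. Put $P_n h:=n^{-1}\sum_i h(X_i)$ and $\nu_n(h):=\sqrt n(P_nh-Eh)$. Let $W$ be the centered Gaussian process on $L^2(f_*)$ with covariance $E[gh]$. The symbols $\preceq$ and $\prec$ refer to the positive semidefinite order, and $a_+:=\max(a,0)$. The positive constants $c$ and $C$ may vary between occurrences, but they depend neither on $n$ nor on the fitted parameters.

## 2 Heteroscedastic normal mixtures with any number of redundant components

Let $f_\theta$ be the $N_d(\mu,\Sigma)$ density, where $\theta=(\mu,\Sigma)\in\Theta$. The observations $X_1,\dots,X_n$ are independent with density $f_*=\sum_{m=1}^{M_0}\alpha_m^*f_{\theta_m^*}$. The next assumption is maintained throughout.

**Assumption 1.** $\Theta=\Theta_\mu\times\{\Sigma:\underline\Sigma\preceq\Sigma\preceq\overline\Sigma\}$, where $\underline\Sigma\succ0$ and $\Theta_\mu$ is compact, convex and semialgebraic (for example, a ball or a box). The $\theta_m^*$ are distinct interior points of $\Theta$, and all $\alpha_m^*>0$.

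Let $\mathcal F_M(\epsilon)$ be the set of mixtures $\sum_{j=1}^M\alpha_jf_{\theta_j}$ with $\theta_j\in\Theta$ and $\alpha_j\ge\epsilon$, and let $\mathcal F_M:=\mathcal F_M(0)$. Fix $M>M_0$ and put $K:=M-M_0$. With $L_n(f):=\sum_i\log (f/f_*)(X_i)$, define
$$
LR_n(\epsilon):=2\Big\{\sup_{\mathcal F_M(\epsilon)}L_n-\sup_{\mathcal F_{M_0}}L_n\Big\},\qquad LR_n:=LR_n(0).
$$
We measure the dispersion of a component relative to $f_*$ by
$$
\rho(\Sigma):=\max_{x\ne0}\frac{q_*(x)}{x^\top\Sigma^{-1}x},\qquad q_*(x):=\min_m x^\top(\Sigma_m^*)^{-1}x .
$$
This function is continuous and increasing, and $\rho(\Sigma_m^*)\le1$. Since $\log f_*=-q_*/2+O(1+|x|)$, the norm $\|f_\theta/f_*\|$ is finite if $\rho(\Sigma)<2$ and infinite if $\rho(\Sigma)>2$.

### 2.1 Likelihood ratio test of $M_0$ against $M$ components

Let $\mathcal T$ be the closed cone of $L^2$ limits of $(f_n/f_*-1)/t_n$, where $f_n\in\mathcal F_M(\epsilon)$ and $t_n\downarrow0$. For positive integers $\mathbf k=(k_1,\dots,k_{M_0})$, define
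$$
\mathcal V_{\mathbf k}:=\Big\{h=\sum_mU_mf_{\theta_m^*}/f_*:\ U_m\text{ is a polynomial of degree at most }2k_m,\ Eh=0\Big\}.
$$
Then $\mathcal V:=\mathcal V_{(1,\dots,1)}$ is the score space of the null model. For a cone $\mathcal C$, put $S(\mathcal C):=\sup_{h\in\mathcal C}\{2W(h)-\|h\|^2\}$.

**Proposition 1.** *Suppose that $f_*\in\mathcal F_M(\epsilon)$, and that either $\epsilon>0$ or $\rho(\overline\Sigma)<2$. Then $LR_n(\epsilon)\to_d S(\mathcal T)-S(\mathcal V)<\infty$. Moreover, finitely many moments of $hf_*$ map $\mathcal T$ onto a semialgebraic cone, and this map is bi-Lipschitz.*

Kasahara and Shimotsu (2019) compute the cone when $\epsilon>0$ and $M=M_0+1$. We compute it in two further cases.

### 2.2 One redundant component with unrestricted proportions

Let $\Pi$ be the projection onto $\mathcal V^\perp$, and let $s_\theta:=\Pi(f_\theta/f_*-1)$.

**Proposition 2.** *If $M=M_0+1$ and $\rho(\overline\Sigma)<2$, then*
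$$
LR_n\to_d\sup_{\theta\in\Theta\setminus\{\theta_1^*,\dots,\theta_{M_0}^*\}}\frac{W(s_\theta)_+^2}{\|s_\theta\|^2}.
$$

Thus splitting a true component needs no term of its own. Every direction it produces is a limit of directions produced by a component of vanishing weight.

### 2.3 Univariate mixtures with proportions bounded below

**Proposition 3.** *Let $d=1$. There is an $\epsilon_0>0$, depending only on $M$ and $\min_m\alpha_m^*$, such that for $0<\epsilon<\epsilon_0$,*
$$
LR_n(\epsilon)\to_d\max_{k_1+\dots+k_{M_0}=M}S(\mathcal V_{\mathbf k}\cap\mathcal V^\perp).
$$
*Each variable in the maximum is $\chi^2(2K)$. In particular, the limit for one against $M$ components is $\chi^2(2M-2)$.*

## 3 The likelihood ratio under infinite Fisher information

### 3.1 Mixtures with a dominant component

**Assumption 2.** $\Sigma_m^*\prec\Sigma_1^*$ for all $m\ge2$.

This assumption is vacuous when $M_0=1$. After relabeling, it also holds for univariate or spherical true components whose largest variance is unique. Under Assumption 2, $\rho(\overline\Sigma)$ is the largest eigenvalue of $(\Sigma_1^*)^{-1}\overline\Sigma$. Let $k$ be the number of eigenvalues of this matrix that are at least 2, and define
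$$
\kappa(d,k):=\max_{0\le j\le k}\,j\big(d-j+\tfrac12\big)=
\begin{cases}k(d-k+\frac12),&k\le d/2,\\[2pt] d(d+1)/4,&k\ge d/2.\end{cases}
$$

**Proposition 4.** *Suppose that Assumption 2 holds.*

*(a) If $\overline\Sigma\prec2\Sigma_1^*$, then $LR_n$ converges in distribution. Otherwise $LR_n\to_p\infty$.*

*(b) If 2 is not an eigenvalue of $(\Sigma_1^*)^{-1}\overline\Sigma$, then*
$$
\frac{LR_n}{\log\log n}\to_p(M-M_0)\,\kappa(d,k).
$$

The constant counts nearly orthogonal scores. The data extend to a radius of order $R=\sqrt{\log n}$. A component with $j$ relative variances close to 2 can concentrate its information near a $(j-1)$-dimensional affine subspace. There are about $R^{j(d-j)}$ distinguishable linear spans for this subspace, and about $R^{j/2}$ positions within each span.

**Example 1.** Let $f_*$ be $N(0,I_d)$, $M=2$ and $\overline\Sigma=bI_d$. For $1<b<2$, Proposition 2 gives the limit distribution. For every $b>2$, the ratio $LR_n/\log\log n$ tends to $1/2,\ 3/2,\ 3,\ 5$ in dimensions $d=1,2,3,4$.

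Proposition 4(b) also gives a threshold for order selection. Suppose that $\beta\log\log n$ per component is subtracted from $2L_n$, and that the order is bounded by $M$. The probability of overestimating the order tends to zero if $\beta>\kappa(d,k)$, and to one if $0\le\beta<\kappa(d,k)$.

### 3.2 General mixtures

**Proposition 5.** *(a) In all cases, $LR_n\le\{K(d+1)(d+2)+o_p(1)\}\log\log n$.*

*(b) If $\overline\Sigma\succ2\Sigma_m^*$ for all $m$, then $LR_n\ge\{Kd(d+1)/4+o_p(1)\}\log\log n$.*

*(c) There is a trivariate mixture $f_*$ such that, for $M=M_0+1$ and every $\Theta$ with $(0,2I_3)$ in its interior, $LR_n\ge\{9/2+o_p(1)\}\log\log n$.*

On a large parameter space, $LR_n$ is therefore of order $Kd^2\log\log n$, up to absolute constants, for every true mixture. Since $\kappa(3,k)\le3$, part (c) shows that Proposition 4(b) is false without Assumption 2. We leave open the exact constant when Assumption 2 fails or when an eigenvalue equals 2.

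## Appendix A. Proofs of the propositions

**Proof of Proposition 1.** Let $\mathcal F'$ be a small $L^1$ neighborhood of $f_*$ in $\mathcal F_M(\epsilon)$. If $\epsilon>0$, identifiability and compactness force every component of an $f\in\mathcal F'$ to be close to a true component. In both cases, therefore, all these components satisfy $\rho\le\bar\rho$ for some $\bar\rho<2$.

By Lemma 7 we may maximize over $\mathcal F'\cap\mathcal N_n$. Put $h:=f/f_*-1$. Lemma 6 gives $\max_i|h(X_i)|\le C\sqrt{\log n/n}\,\max_iF(X_i)=o_p(1)$ uniformly on this set. Expanding the logarithm and using Lemma 6 again, we obtain uniformly
$$
2L_n(f)=2\nu_n(\sqrt n h)-(1+o_p(1))\|\sqrt nh\|^2. \tag{1}
$$
Since $\sup|\nu_n(h)|/\|h\|=O_p(1)$, the maximizer satisfies $\|\sqrt nh\|=O_p(1)$.

By Lemmas 5 and 6, the linear map $h\mapsto m(hf_*)$ is bi-Lipschitz on the closed cone generated by $\mathcal F'/f_*-1$. Indeed, a difference of two elements of the form $t(f-f_*)$ involves at most $3M$ normal densities. Moments are polynomials in the parameters, so $m(\mathcal F_M(\epsilon))$ is semialgebraic. By Lemma 5(c), $m(\mathcal F')$ is a relative neighborhood of $m(f_*)$ in it.

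A semialgebraic set is Chernoff regular at every point (Drton, 2009, Lemma 3.3). That is, its dilations about the point converge on bounded sets to its tangent cone, which is semialgebraic. Pulling back, $\mathcal T_n:=\sqrt n(\mathcal F'/f_*-1)$ satisfies, for every $A<\infty$,
$$
\sup_{h\in\mathcal T_n,\|h\|\le A}\operatorname{dist}(h,\mathcal T)+\sup_{h\in\mathcal T,\|h\|\le A}\operatorname{dist}(h,\mathcal T_n)\to0 .
$$
With (1) and the asymptotic equicontinuity of $\nu_n$, this gives
$$
2\sup_{\mathcal F_M(\epsilon)} L_n=\sup_{h\in\mathcal T}\{2\nu_n(h)-\|h\|^2\}+o_p(1).
$$

The same argument applies to $\mathcal F_{M_0}$ for any $\overline\Sigma$, because near $f_*$ all $M_0$ components are close to true ones. Its tangent cone is $\mathcal V$ by Lemma 5(d). In particular,
$$
0\le\sup_{\mathcal F_{M_0}}L_n=O_p(1). \tag{2}
$$
The Donsker property and the continuous mapping theorem complete the proof. ∎

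**Proof of Proposition 2.** Let $\mathcal C$ be the closure of $\{ts_\theta:t\ge0,\ \theta\in\Theta\}$. It suffices to prove $\mathcal T=\mathcal V\oplus\mathcal C$, since then $S(\mathcal T)-S(\mathcal V)=S(\mathcal C)$. Perturbing the true parameters and adding a component of small weight shows $\mathcal T\supset\mathcal V\oplus\mathcal C$.

For the converse, take $f_n\to f_*$, and pass to a subsequence along which the parameters converge. We show that
$$
f_n/f_*-1=v_n+w_n+o(\|v_n\|+\|w_n\|),\qquad \operatorname{dist}(\Pi w_n,\mathcal C)=o(\|w_n\|), \tag{3}
$$
where $v_n\in\mathcal V$ and $w_n$ lies in a fixed finite-dimensional space that meets $\mathcal V$ only at zero. If $(f_n/f_*-1)/t_n\to h$, then (3) gives $\|v_n\|+\|w_n\|=O(t_n)$, and hence $\Pi h\in\mathcal C$.

If one component converges to some $\theta\notin\{\theta_m^*\}$, its weight $\alpha_n$ tends to zero. Then (3) holds with $w_n=\alpha_n(f_\theta/f_*-1)$, by Lemma 5(d).

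Otherwise exactly two components converge to the same $\theta_m^*$. Write their normalized sum as $g=\tau f_{\theta_1}+(1-\tau)f_{\theta_2}$ with $\tau\le1/2$. Let $\bar\theta$ consist of the mean and covariance of $g$, and put $s:=\tau(1-\tau)$. The ratio of the moment generating functions of $f_{\theta_1}$ and $f_{\theta_2}$ is $e^\delta$, where $\delta=\ell+q\to0$, $\ell$ is a linear form and $q$ is a quadratic form. We have
$$
\log(1-\tau+\tau e^\delta)=\tau\delta+\frac s2\delta^2+\frac{s(1-2\tau)}6\delta^3+\frac{s(1-6s)}{24}\delta^4+\cdots .
$$
Let $A$ be the part of the four displayed terms that has polynomial degree at least three. Multiplying a normal moment generating function by a polynomial $U$ corresponds to applying $U(\nabla_\mu)$ to the density. Hence
$$
\big\{g-f_{\bar\theta}-(A+A^2/2)(\nabla_\mu)f_{\bar\theta}\big\}/f_*
$$
is a smooth $L^2$-valued function of the parameters that vanishes at $\tau=0$ and has no Taylor terms of order below five in $\delta$. It is therefore $O(s|\delta|^5)$.

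Define
$$
\tilde q:=q+\frac{1-2\tau}6\ell^2,\qquad U:=\ell\tilde q+\frac{\tilde q^2}2-\frac{1-s}{36}\ell^4,\qquad \varepsilon:=|\ell||\tilde q|+|\tilde q|^2+|\ell|^4 .
$$
The substitution $\tilde q$ is a form of the reparameterization of Kasahara and Shimotsu (2019). The terms of degrees three and four in $A$ sum to $s\{U+(1-2\tau)\ell^2\tilde q/3\}$, and the other terms are $o(s\varepsilon)$. Also $|U|\asymp\varepsilon$, because $\min(|\tilde q|^2,|\ell|^4)\le|\ell|^2|\tilde q|=o(|\ell||\tilde q|)$. Since $|\delta|^5=o(\varepsilon)$,
$$
(g-f_{\bar\theta})/f_*=s\,U(\nabla_\mu)f_{\theta_m^*}/f_*+o(s|U|).
$$
This gives the first half of (3), with $w_n=\alpha_m^*s\,U(\nabla_\mu)f_{\theta_m^*}/f_*$.

For the second half, put $\lambda:=\sqrt{1-s}$ and $\delta':=\lambda\ell+\lambda\tilde q-\lambda^2\ell^2/6$. Choose $\theta'$ so that the moment generating function of $f_{\theta'}$ is $e^{\delta'}$ times that of $f_{\theta_m^*}$. The terms of degrees three and four in $e^{\delta'}$ sum to $\lambda^2U+\lambda^3\ell^2\tilde q/3$. Taylor's theorem gives $s_{\theta'}=\lambda^2\Pi\{U(\nabla_\mu)f_{\theta_m^*}/f_*\}+o(|U|)$, as required. ∎

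**Proof of Proposition 3.** By Lemma 5(d), $\dim\mathcal V_{\mathbf k}-\dim\mathcal V=2K$ when $\sum k_m=M$. It therefore suffices to show that $\mathcal T$ is the union of these spaces $\mathcal V_{\mathbf k}$.

If $f_n\to f_*$ in $\mathcal F_M(\epsilon)$, then along a subsequence $k_m\ge1$ components converge to $\theta_m^*$, with $\sum k_m=M$. Consider one such cluster, of size $J$. Its normalized moment generating function, divided by that of $f_{\theta_m^*}$, is
$$
\sum_{j=1}^Jp_je^{a_jt+b_jt^2}=\sum_{r\ge0}E_rt^r,\qquad E_0=1,\quad p_j\ge\epsilon .
$$
Replacing $(a,b)$ by $(\lambda a,\lambda^2b)$ multiplies $E_r$ by $\lambda^r$. With $\varrho:=\max_j\max(|a_j|,|b_j|^{1/2})$, the density of the cluster is
$$
\sum_{r\le2J}E_r\nabla_\mu^rf_{\theta_m^*}+O(\varrho^{2J+1})\quad\text{in }L^2(1/f_*). \tag{4}
$$
Zhang and Zhang (2026, Theorem 2.2) prove that if all $p_j>0$ and $E_1=\dots=E_{2J}=0$, then $a=b=0$. (The case $J=1$ is trivial.) By homogeneity and compactness, $\max_{1\le r\le2J}|E_r|\ge c\varrho^{2J}$ for $\varrho\le1$. The remainder in (4) is thus negligible, and Lemma 5(d) gives $\mathcal T\subset\bigcup\mathcal V_{\mathbf k}$.

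For the converse, we claim that for each sign there is a point $(p,a,b)$ with the following properties:

- all $p_j>0$, and $(E_0,\dots,E_{2J-1})=(1,0,\dots,0)$;
- $E_{2J}$ is nonzero and has the given sign;
- $(E_0,\dots,E_{2J-1})$ has a surjective derivative at the point.

For $J=1$, take $a_1=0$ and $b_1=\pm1$. For $J\ge2$ and the negative sign, take the weights and nodes of the $J$-point Gauss–Hermite rule, with $b_j=-1/2$. Then $E_{2J}=-J!/(2J)!$. The derivative in $(p,a)$ is a confluent Vandermonde matrix, up to invertible factors.

For the positive sign, start from the $(J-1)$-point rule. By symmetry its series is $1-\pi_0t^{2J-2}+O(t^{2J})$, with $\pi_0>0$. Add the component $\pi(J-1)!\,b^{1-J}e^{at+bt^2}$. Its coefficients up to order $2J-1$ are polynomials in $1/b$, and at $1/b=0$ they are those of $\pi t^{2J-2}(1+at)$. So at $1/b=0$ the $2J$ equations hold with $(\pi,a)=(\pi_0,0)$. Their Jacobian in the old weights and nodes and in $(\pi,a)$ is block triangular and invertible. The implicit function theorem gives a solution for all large $b$, and there $E_{2J}=\pi b/J+O(1)>0$. This proves the claim.

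Now take a target $(u_1,\dots,u_{2J})$ with $u_{2J}\ne0$, and the point above whose value $E_{2J}^0$ has the sign of $u_{2J}$. For small $\varepsilon>0$ put $\lambda:=(\varepsilon u_{2J}/E_{2J}^0)^{1/(2J)}$. Perturb the point so that $E_0=1$ and $E_r=\varepsilon u_r/\lambda^r=o(1)$ for $1\le r<2J$, and then rescale it by $\lambda$. The coefficients in (4) become $\varepsilon u_r+o(\varepsilon)$, and the remainder is $o(\varepsilon)$. The weights $p_j$ stay above a constant depending only on $J$. We do this in every cluster, perturb the cluster masses, and take closures. This gives $\mathcal V_{\mathbf k}\subset\mathcal T$ for small $\epsilon$. ∎

**Proof of Proposition 4.** Write $R:=\sqrt{\log n}$ and $\Lambda:=\log R=\frac12\log\log n$. By affine invariance, assume that $\theta_1^*=(0,I)$ and that $\overline\Sigma$ is diagonal with decreasing entries. If $k=0$, Proposition 1 gives both assertions, so let $k\ge1$.

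Lemmas 1–3 and 7 give, for every $\eta\in(0,1)$,
$$
LR_n\le2(1+\eta)^2K\{\kappa(d,k)+o_p(1)\}\Lambda .
$$
This is the upper bound in (b).

For the lower bound, fix $1\le j\le k$ and a small $\varepsilon>0$, and put $R_0:=R/\Lambda^2$. With $\xi\sim N(0,I_d)$, let $\pi_t$ be the density of the vector $x$ defined by
$$
x_l=R_0\xi_l\ \ (l<j),\qquad x_j=R_0t_0+\sum_{l<j}t_lx_l+\sqrt{R_0}\,\xi_j,\qquad x_i=\sum_{l\le j}t_{il}x_l+\xi_i\ \ (i>j). \tag{5}
$$
All entries of $t$ lie in $[\varepsilon,2\varepsilon]$. The entries $t_0,\dots,t_{j-1}$ run over a grid of mesh $\Lambda/\sqrt{R_0}$, and the $t_{il}$ over a grid of mesh $\Lambda/R_0$. This gives $R^{j(d-j+1/2)+o(1)}$ values of $t$.

Write $\pi_t=N(x_0,B^{-1})$, and define $\theta_t$ by $2\Sigma^{-1}=I+B$ and $2\Sigma^{-1}\mu=Bx_0$. Then $f_{\theta_t}^2/f_{\theta_1^*}\propto\pi_t$. From (5), $B=\operatorname{diag}(0_j,I_{d-j})+O(\varepsilon)+o(1)$ and $Bx_0=O(\varepsilon)$. Hence $\theta_t$ is close to $(0,\operatorname{diag}(2I_j,I_{d-j}))$, which is an interior point of $\Theta$ under the hypothesis of (b).

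Let $g_t$ be $f_{\theta_t}/f_*$ divided by its norm. Since $f_*\asymp f_{\theta_1^*}$,
$$
g_t^2f_*\le C\pi_t. \tag{6}
$$
In particular, $\|g_t\mathbb I\{|x|>R/\Lambda\}\|^2\le Ce^{-c\Lambda^2}$.

Let $t\ne t'$, and regard the $\xi_i$ belonging to $t$ as affine functions of $x$. If $t$ and $t'$ differ in $(t_0,\dots,t_{j-1})$, then $\xi_j$ has second moment at least $\Lambda^2$ under $\pi_{t'}$. Otherwise some $\xi_i$ with $i>j$ has second moment at least $c\Lambda^2$, because the second moment matrix of $(x_1,\dots,x_j)/R_0$ is uniformly positive definite. The Hellinger affinity of $N(0,1)$ and $N(a,\sigma^2)$ is at most $\sqrt2(1+\sigma^2+a^2)^{-1/4}$, and passing to a marginal cannot decrease affinity. Therefore
$$
0\le E[g_tg_{t'}]\le C\int\sqrt{\pi_t\pi_{t'}}\le C\Lambda^{-1/2}.
$$

Split the $g_t$ into $K$ groups of equal size, discarding any that are left over. Form all normalized sums with one member from each group. These satisfy the conditions of Lemma 4 with $s=K$. Together with (2), this gives $LR_n\ge2K\{j(d-j+\frac12)+o_p(1)\}\Lambda$, which proves (b).

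For (a), it remains to prove divergence whenever $k\ge1$. Use $j=1$ and $t_{i1}=0$ in (5). Then $\Sigma=\operatorname{diag}(2/(1+R_0^{-1}),1,\dots,1)\preceq\overline\Sigma$, and there are still $R^{1/2+o(1)}$ values of $t_0$. The same argument gives $LR_n\to_p\infty$. ∎

**Proof of Proposition 5.** Part (a) follows from Lemmas 1, 2, 3(a) and 7.

For (b), choose a direction $e$ such that, for each pair $m\ne m'$, the leading homogeneous part of $\log(f_{\theta_m^*}/f_{\theta_{m'}^*})$ does not vanish at $e$. One component, say the first, then dominates the others along $e$. Choose affine coordinates in which $\theta_1^*=(0,I)$ and $e$ points along the $j$th coordinate axis, where $j=\lceil d/2\rceil$. Then $f_*\le Cf_{\theta_1^*}$ on an open cone around $e$, while $f_*\ge\alpha_1^*f_{\theta_1^*}$ everywhere.

For small $\varepsilon$ and large $n$, the vector (5) lies in this cone whenever $|\xi|\le\varepsilon^2$. So $\pi_t$ gives the cone mass at least $c$, and $\int f_{\theta_t}^2/f_*\ge c\int f_{\theta_t}^2/f_{\theta_1^*}$. Thus (6) holds, and the rest of the preceding proof applies.

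For (c), we construct $f_*$ so that a single added component carries information in three independently movable regions. For each cyclic permutation $(l,l',l'')$ of $(1,2,3)$, use the coordinates
$$
t=x_l,\qquad z=(x_{l'}+x_{l''})/\sqrt2,\qquad y=(x_{l'}-x_{l''})/\sqrt2 ,
$$
and take the two positive definite forms $t^2+z^2/2+4y^2\pm ty$. They equal 1 at the basis vector $e_l$ and $9/4$ at the other two. On $\mathcal C_l:=\{|z|,|y|\le\delta|t|\}$ with $\delta\le1/6$, their minimum is at most $|x|^2-z^2/2-|ty|/2$.

Add finitely many forms $\frac12(v^\top x)^2+C\{|x|^2-(v^\top x)^2\}$, with unit vectors $v$ outside the interiors of the $\mathcal C_l$. By compactness, we can choose them so that each exceeds 1 at $e_1,e_2,e_3$ and the minimum of all the forms is less than $|x|^2$ off the coordinate axes. Let $f_*$ be the equally weighted mixture of the centered normal densities with these precision forms. After decreasing $\delta$, we have $q_*\le(1-c)|x|^2$ outside $\bigcup_l\mathcal C_l$, and
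$$
f_*=c_0e^{-t^2/2-z^2/4-2y^2}\cosh(ty/2)\,\{1+O(e^{-ct^2})\}\quad\text{on }\mathcal C_l ,
$$
where $c_0$ does not depend on $l$ and the last factor is at least one.

Parameterize $\theta$ near $(0,2I)$ by $B=2\Sigma^{-1}-I$ and $b=2\Sigma^{-1}\mu$. On $\mathcal C_l$, and apart from that last factor, $f_\theta^2/f_*$ is proportional to
$$
\exp\{b^\top x-x^\top Bx/2-z^2/4+3y^2/2\}\big/\cosh(ty/2). \tag{7}
$$
With the same normalization, its integral outside the cones is bounded when $B$ and $b$ are small. On the plane $y=0$, write
$$
x^\top Bx+z^2/2=\beta_lt^2+\sigma_l(z-\zeta_lt)^2,\qquad b^\top x=\tilde b_lt+b_l'(z-\zeta_lt).
$$
The derivative of $B\mapsto(\beta_l,\zeta_l)_{l\le3}$ at zero is $B\mapsto(B_{ll},-\sqrt2(B_{ll'}+B_{ll''}))_{l\le3}$, which is invertible. The linear map $b\mapsto\tilde b$ is close to the identity. Hence, for any $t_l\in[R_0,2R_0]$ and $\zeta_l\in[0,1/\Lambda]$, there are $B,b=O(1/\Lambda)$ that give these $\zeta_l$ and satisfy
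$$
\beta_l=R_0/(\Lambda t_l^2),\qquad\tilde b_l=\beta_lt_l\qquad(l=1,2,3).
$$

The exponent in (7) is now
$$
\frac{R_0}{2\Lambda}-\frac{\beta_l}2(t-t_l)^2-\frac{\sigma_l}2(z-\zeta_lt)^2+b_l'(z-\zeta_lt)+\frac32y^2+o(1)(1+|t|)|y| ,
$$
with $\sigma_l\to1/2$ and $b_l'\to0$. Substitute $y=y'/t$ and use dominated convergence. The integral over $y$ of the factors involving $y$ is bounded, and it equals $(2\pi+o(1))/t$ for $t\ge R_0/2$. The integral of (7) over $\mathcal C_l$ is thus asymptotic to a fixed multiple of $e^{R_0/(2\Lambda)}/(t_l\sqrt{\beta_l})$, which is the same for the three values of $l$.

Let $g$ be $f_\theta/f_*$ divided by its norm. The Gaussian widths above are $O(\sqrt{\Lambda R_0})$ in $t$ and $O(1)$ in $z-\zeta_lt$. Hence, uniformly, $g^2f_*$ puts mass $1/3+o(1)$ on each set
$$
\mathcal C_l\cap\big\{|t-t_l|<\Lambda\sqrt{R_0}/2,\ \ |z/t-\zeta_l|<\Lambda/(2R_0)\big\},
$$
and mass $O(e^{-cR_0/\Lambda})$ on $\{|x|>R/\Lambda\}$.

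Let each pair $(t_l,\zeta_l)$ run over a grid with meshes $\Lambda\sqrt{R_0}$ and $\Lambda/R_0$. This grid has $R^{3/2+o(1)}$ points, and different points give disjoint sets. Each $l$ at which two choices differ contributes at least $2/3-o(1)$ to $\|g-g'\|^2$. Lemma 4 with $s=3$, together with (2), gives $LR_n\ge(9+o_p(1))\Lambda$. ∎

## Appendix B. Bounds on the log-likelihood under infinite Fisher information

Recall that $R=\sqrt{\log n}$ and $\Lambda=\log R$. Put $\varphi(a):=\min(a,a^2)$. For a radius $T$, let $\mathbb I_{\rm in}$ and $\mathbb I_{\rm out}$ be the indicators of $\{|x|\le T\}$ and its complement. For a function $a\ge0$ and a sufficiently large constant $C_0$, define
$$
Y(a):=nP_n\{\mathbb I_{\rm out}\log(1+a)\}-nE[\mathbb I_{\rm out}a],
$$
$$
\mathcal A_n:=\{a=\alpha f_\theta/f_*:\ \alpha\in[0,1],\ \theta\in\Theta,\ nE\varphi(a)\le C_0R^2\}.
$$
The first lemma reduces the problem to a single redundant component. The set $\mathcal N_n$ and the Hellinger distance $H$ are defined in Lemma 7.

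**Lemma 1.** *For every $\eta\in(0,1)$ there is a $T$ such that $\sup_{\mathcal N_n}L_n\le(1+\eta)K\sup_{\mathcal A_n}Y+O_p(1)$.*

*Proof.* Let $f=\sum\alpha_jf_{\theta_j}\in\mathcal N_n$ and $\sigma:=\|f-f_*\|_1\le2H(f)$. Divide $[5/4,3/2]$ into $M+1$ equal intervals. The interior $(\rho_1,\rho_2)$ of one of them contains no $\rho(\Sigma_j)$. Call a component light if $\rho(\Sigma_j)\le\rho_1$, and heavy otherwise. For large $n$ there is a component close to each $\theta_m^*$, so at most $K$ are heavy.

Put $u:=\sum_{\rm light}\alpha_jf_{\theta_j}-f_*$ and $\bar\alpha:=\sum_{\rm heavy}\alpha_j$. We claim that $\|u\|_1\le C\sigma$. Since $\|u\|_1\le\sigma+\bar\alpha$, we may assume $\bar\alpha>\sigma$. Lemma 5 then gives
$$
|u|\le C\bar\alpha\exp\{C|x|-q_*/(2\rho_1)\}.
$$
Some heavy component has $\alpha_j\ge\bar\alpha/M$, and there is a unit vector $y$ with $y^\top\Sigma_j^{-1}y\le q_*(y)/\rho_2$. On the unit ball around $ty$, for a large constant $t$, we therefore have $\alpha_jf_{\theta_j}\ge2|u|$. On that ball $f-f_*\ge\alpha_jf_{\theta_j}/2\ge c\bar\alpha$. So $\sigma\ge c\bar\alpha$, which proves the claim.

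Write $h:=f/f_*-1=h_0+\sum_{\rm heavy}a_j$, with $h_0:=u/f_*$ and $a_j:=\alpha_jf_{\theta_j}/f_*$. Lemma 6 with $\bar\rho=3/2$ gives $|h_0|\le C\sigma F$. Since $a_j\le|h|+|h_0|$ and $E\varphi(|h|)\le CH^2(f)$, each $a_j$ belongs to $\mathcal A_n$, and so does $a_j/(1+\eta)$.

For fixed $T$, Lemma 5 shows that $h\to0$ uniformly on $\{|x|\le T\}$. Hence $\log(1+h)\le h-h^2/3$ there. With probability tending to one, $|h_0(X_i)|\le\eta/2$ for all $i$ and all $f\in\mathcal N_n$. At such points, concavity of the logarithm gives
$$
\log(1+h)\le(1+\eta)\log\Big(1+\frac{\sum_j a_j}{1+\eta}\Big)-\eta\log\Big(1-\frac{h_0}\eta\Big)\le(1+\eta)\sum_j\log\Big(1+\frac{a_j}{1+\eta}\Big)+h_0+\frac{h_0^2}\eta .
$$
Use the first bound inside the ball and the second outside. Since $Eh=0$,
$$
L_n(f)\le\sqrt n\,\nu_n(\mathbb I_{\rm in}h+\mathbb I_{\rm out}h_0)-\frac n3P_n(\mathbb I_{\rm in}h^2)+\frac n\eta P_n(\mathbb I_{\rm out}h_0^2)+(1+\eta)\sum_jY\Big(\frac{a_j}{1+\eta}\Big).
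$$
By Lemma 5(c), $E[\mathbb I_{\rm in}h^2]\ge c\sigma^2$, with $c$ independent of $T\ge T_0$. Choose $T$ so large that $E[\mathbb I_{\rm out}F^2]/\eta$ is small. By Lemma 6, the first three terms are then at most $O_p(1)\sqrt n\sigma-(c+o_p(1))n\sigma^2$, uniformly in $f$. This is bounded above by an $O_p(1)$ variable. ∎

Next we describe $\mathcal A_n$ by quadratic polynomials. With probability tending to one, $\max_i|X_i|^2\le C\log n$. For a large constant $A$, the elements of $\mathcal A_n$ with $\alpha\le n^{-A}$ therefore satisfy $Y(a)\le nP_na=o_p(1)$ uniformly. Let $\mathcal P_n$ be the set of polynomials $p=\log(\alpha f_\theta)$ of the remaining elements.

For any quadratic polynomial $p$, define
$$
\Psi:=\max\{\tfrac12\log(f_*/n),\,-\log n\},\qquad J_p:=nf_*\,\varphi(e^p/f_*)=\min(ne^{2p}/f_*,\ ne^p).
$$
Then $J_p\le e^{p-\Psi}$ where $p\le\Psi$, and $J_p\ge e^{p-\Psi}$ where $p\ge\Psi$.

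For $p\in\mathcal P_n$ we have $\int J_p\le C_0R^2$ and $\Psi-p\ge c|x|^2-CR^2$. If $(p-\Psi)(x_0)>1$, then $|x_0|\le CR$, and $p-\Psi$ varies by at most 1 on a ball of radius $c/R$ around $x_0$. Integrating $J_p$ over this ball shows that $p-\Psi\le C_1\Lambda$ everywhere, for a constant $C_1$. Consequently
$$
\omega_p:=\Psi-p+C_1\Lambda+1\ \ge\ \max(1,\ c|x|^2-CR^2)\ \ge\ c(1+|x|^2/R^2). \tag{8}
$$
Define the convex body
$$
\mathcal B_p:=\{p+Q:\ \deg Q\le2,\ |Q|\le\omega_p/2\text{ everywhere}\}.
$$
In convex geometry such a set is called a Macbeath region. Let $N_n$ be the least number of sets $\mathcal B_p$, $p\in\mathcal P_n$, that cover $\mathcal P_n$.

**Lemma 2.** *For fixed $T$ and $\eta>0$, $\sup_{\mathcal A_n}Y\le(1+\eta)\log N_n+O_p(\log\Lambda)$.*

*Proof.* Fix $p\in\mathcal P_n$. For $p'\in\mathcal B_p$, put $a:=e^{p'}/f_*$ and $I:=\int\mathbb I_{\rm out}J_{p'}$, and regard $Y(a)$ as a function of $p'$.

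We have $\Psi-p'\ge\omega_p/2-C_1\Lambda-1$. So $J_{p'}\le e^{-\omega_p/3}$ on $\{\omega_p>C_2\Lambda\}$ if $C_2$ is large. By (8), and again for large $C_2$, the integral of $e^{-\omega_p/4}$ over this set is bounded. Hence, for every fixed $r\ge1$,
$$
\int\mathbb I_{\rm out}\,\omega_p^rJ_{p'}\le C\Lambda^r(1+I). \tag{9}
$$
If $|Q|\le\omega_p/2$, the derivative of $Y$ in the direction $Q$ is
$$
\partial_QY=\sqrt n\,\nu_n\Big(\mathbb I_{\rm out}\frac{Qa}{1+a}\Big)-nE\Big[\mathbb I_{\rm out}\frac{Qa^2}{1+a}\Big].
$$
Both $a^2/(1+a)$ and $\{a/(1+a)\}^r$, for $r\ge2$, are at most $\varphi(a)$. Rosenthal's inequality and (9) give $(E|\partial_QY|^r)^{1/r}\le C\Lambda(1+I)$ for each fixed $r\ge2$.

For fixed $\lambda'\in(0,1)$, the inequality $(1+a)^{\lambda'}-1-\lambda'a\le-c\varphi(a)$ gives $Ee^{\lambda'Y}\le e^{-cI}$.

Let $D:=(d+1)(d+2)/2$, $r:=D+1$ and $\lambda:=1/(1+\eta)$. By John's theorem, there are linear coordinates in which $\mathcal B_p-p$ lies between the centered balls of radii 1 and $\sqrt D$. Morrey's inequality holds with a uniform constant on such convex bodies. Applied to $e^{\lambda Y/r}$, it gives
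$$
\sup_{\mathcal B_p}e^{\lambda Y}\le C\int_{\mathcal B_p}e^{\lambda Y}(1+|\nabla Y|^r).
$$
By Hölder's inequality with some $\lambda'\in(\lambda,1)$, the integrand has expectation at most $Ce^{-cI}\Lambda^r(1+I)^r\le C\Lambda^r$. Summing over the cover gives $E\sup_{\mathcal P_n}e^{\lambda Y}\le CN_n\Lambda^r$. Markov's inequality finishes the proof. ∎

**Lemma 3.** *(a) $N_n\le CR^{(d+1)(d+2)}$. (b) Under Assumption 2 with $k\ge1$, $N_n\le R^{\kappa(d,k)+o(1)}$.*

*Proof.* It suffices to assign to each $p\in\mathcal P_n$ a polynomial $\hat p$, from a set of the stated size, such that $|p-\hat p|\le\omega_p/5$. Indeed, if $\hat p=\hat p'$, then $|p-p'|\le(2\omega_p+|p-p'|)/5$, so $p'\in\mathcal B_p$.

For (a), the coefficients of $y\mapsto p(Ry)$ are $O(R^2)$. Round them to a grid of small constant mesh and use (8).

For (b), take $\theta_1^*=(0,I)$. Below, $\eta$ is a small constant. The constants in the error bounds do not depend on $\eta$, while those in the counts may.

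*Step 1: reduction to a nonnegative quadratic.* We have $\Psi=\max(\psi_1,\psi_2)+O(1)$, where $\psi_1:=-|x|^2/4-R^2/2$ and $\psi_2:=-R^2$. Let $s$ be the minimum of $\max(\psi_1,\psi_2)-p$, attained at $x_0$. Then $-C_1\Lambda-C\le s\le CR^2$ and $|x_0|\le CR$.

If the maximum of two quadratic forms is nonnegative everywhere, some convex combination of them is nonnegative everywhere (Yuan, 1990, Lemma 2.3). After homogenization, this gives a $\lambda\in[0,1]$ such that
$$
q:=(1-\lambda)\psi_1+\lambda\psi_2-p-s\ge0 .
$$
Since $q(x_0)\le0$, we have $q=(x-x_0)^\top B(x-x_0)$ with $B\succeq0$. Comparing coefficients gives
$$
B=\tfrac12\Sigma^{-1}-\tfrac{1-\lambda}4I\succeq\tfrac12\overline\Sigma^{-1}-\tfrac14I,\qquad 2Bx_0=\Sigma^{-1}\mu .
$$
So $B$ and $Bx_0$ are bounded, and $d-k$ eigenvalues of $B$ are at least $c$. Using (8), we also have
$$
C\omega_p\ge1+(s+C_1\Lambda)_++q+\min(\lambda,1-\lambda)|\psi_1-\psi_2|+|x|^2/R^2 .
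$$
Round $s$ with error at most $\eta\{1+(s+C_1\Lambda)_+\}$, and round $\lambda$ with error at most $\eta\{\min(\lambda,1-\lambda)+R^{-2}\}$. Each rounding needs $O(\Lambda)$ values and changes $p$ by at most $C\eta\omega_p$. It remains to approximate $q$ within $C\eta(1+q+|x|^2/R^2)$.

*Step 2: rounding $q$.* Complete squares, always pivoting on the largest remaining diagonal entry. After one of $d!$ permutations of the coordinates,
$$
q=\sum_{i=1}^d\beta_i\ell_i^2,\qquad\ell_i=x_i+\sum_{j<i}U_{ij}x_j+\ell_i(0),\qquad|U_{ij}|\le1,\quad0\le\beta_1\le\dots\le\beta_d\le C.
$$
The unit triangular matrix $U$ and its inverse are bounded. Hence $\beta_i\ge c$ for $i>k$, and the bounds on $x_0$ and $Bx_0$ give $|\ell_i(0)|\le C\min(R,1/\beta_i)$.

Round $\beta_i$ down to $\hat\beta_i\in\{((1+\eta)^l-1)R^{-2}:l=0,1,\dots\}$. This needs $O(\Lambda)$ values for each $i$. Put
$$
w_i:=(\hat\beta_i+R^{-2})^{-1/2},\qquad G_i:=\max_{j\le i}\min(R/w_j,\,w_j).
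$$
Then $R\ge w_1\ge\dots\ge w_d\ge c$, $|\beta_i-\hat\beta_i|\le\eta w_i^{-2}$ and $|\ell_i(0)|\le Cw_iG_i$.

We define $\hat\ell_1,\dots,\hat\ell_d$ successively. Write $\ell_i=x_i+\sum_{j<i}\tau_{ij}\hat\ell_j+\tau_{i0}$, where the slopes $\tau_{ij}$ are bounded by induction. Obtain $\hat\ell_i$ by rounding $\tau_{ij}$ to a multiple of $\eta w_i/w_j$ and $\tau_{i0}$ to a multiple of $\eta w_i$. By induction,
$$
\frac{|\ell_i-\hat\ell_i|}{w_i}\le\eta\Big(1+\sum_{j<i}\frac{|\hat\ell_j|}{w_j}\Big)\le C\eta\Big(1+\sum_{j<i}\frac{|\ell_j|}{w_j}\Big). \tag{10}
$$
Therefore
$$
\Big|q-\sum_i\hat\beta_i\hat\ell_i^2\Big|\le C\eta\Big(1+\sum_i\ell_i^2/w_i^2\Big)\le C\eta(1+q+|x|^2/R^2).
$$

Each rounded slope $\tau_{ij}$ takes $O(w_j/w_i)$ values. Evaluating (10) at $x=0$ gives $|\hat\ell_i(0)|\le Cw_iG_i$. So once the slopes are fixed, the rounded $\tau_{i0}$ takes $O(G_i)$ values. For given $\hat\beta$, the number of possible $(\hat\ell_1,\dots,\hat\ell_d)$ is thus at most $C\prod_{j<i}(w_j/w_i)\prod_iG_i$.

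*Step 3: the exponent.* Write $w_i\asymp R^{1-v_i}$, with $0\le v_1\le\dots\le v_d\le1$ and $v_i=1$ for $i>k$. The last count is $O(R^{\mathcal E})$, where
$$
\mathcal E:=\sum_{i=1}^d\{(2i-d-1)v_i+\gamma_i\},\qquad\gamma_i:=\max_{l\le i}\min(v_l,1-v_l).
$$
Note that $\gamma_i\le v_i$ and $\gamma_i\le\gamma_d\le\min(v_k,1/2)$.

Let $j:=\min(k,\lfloor d/2\rfloor)$. A term with $i\le j$ is at most $(2i-d)v_i\le0$. A term with $i>j$ is at most $2i-d-1+\gamma_d$, and these bounds sum to $(d-j)(j+\gamma_d)$.

If $k>d/2$, this gives $\mathcal E\le(d-j)(j+\frac12)=d(d+1)/4$. If $k\le d/2$, we also keep the term $i=k$, which is at most $(2k-d)\gamma_d$. This gives $\mathcal E\le k(d-k)+k\gamma_d\le k(d-k+\frac12)$. ∎

**Lemma 4.** *Fix a positive integer $s$, and let $N\to\infty$ with $N\le R^C$. For each $\mathbf j\in\{1,\dots,N\}^s$, let $g_{\mathbf j}$ be a nonnegative combination of at most $K$ functions $f_\theta/f_*$, $\theta\in\Theta$, with $\|g_{\mathbf j}\|=1$. Suppose that, uniformly in the indices,*
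$$
\|g_{\mathbf j}\mathbb I\{|x|>R/\Lambda\}\|=O(R^{-A})\ \text{ for every }A,\qquad\|g_{\mathbf j}-g_{\mathbf j'}\|^2\ge\Big(\frac2s-o(1)\Big)\#\{l:j_l\ne j_l'\}.
$$
*Then $2\sup_{\mathcal F_M}L_n\ge(2s+o_p(1))\log N$.*

*Proof.* For $g=g_{\mathbf j}$ and $t\ge0$, the density $f=f_*(1+tg)/(1+tEg)$ belongs to $\mathcal F_M$. Since $a-a^2/2\le\log(1+a)\le a$ for $a\ge0$, we have $2L_n(f)\ge2t\sqrt n\,\nu_n(g)-nt^2P_ng^2$. Optimizing over $t$ gives
$$
2\sup_{\mathcal F_M}L_n\ge\max_g\nu_n(g)_+^2/P_ng^2. \tag{11}
$$

The coefficients of $g$ sum to $Eg\le1$, so $g\le Ce^{C|x|^2}$. Hence $g^\circ:=g\,\mathbb I\{|x|\le R/\Lambda\}$ is at most $n^{o(1)}$. There are only $R^{O(1)}$ functions $g$. By Markov's inequality and a union bound, $\nu_n(g-g^\circ)$, $W(g-g^\circ)$, $P_n(g-g^\circ)^2$ and $P_n(g^\circ)^2-1$ are all uniformly $o_p(1)$.

We now use Yurinskii's coupling (Pollard, 2002, Chapter 10). A sum of independent centered vectors $\xi_i\in\mathbb R^{D}$ can be coupled within distance $o_p(1)$ to a Gaussian vector with the same covariance, provided $D\sum_iE|\xi_i|^3\to0$. For the vector $(\nu_n(g^\circ))_g$ this quantity is at most $n^{-1/2+o(1)}$. The Gaussian vector is $(W(g^\circ)-W(1)Eg^\circ)_g$. Thus $\max_g\nu_n(g)=\max_gW(g)+O_p(1)$.

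Compare $W(g_{\mathbf j})$ with $s^{-1/2}\sum_lZ_{l,j_l}$, where the $Z_{l,j}$ are independent standard normal variables. The Sudakov–Fernique inequality gives $E\max_gW(g)\ge(1-o(1))\sqrt{2s\log N}$. The maximum has variance at most one, so the lemma follows from (11). ∎

## Appendix C. Auxiliary results

Let $\mathcal U$ be the set of functions $u=\sum_{j=1}^{N}\gamma_jf_{\theta_j}$, where now $N:=3M$, $\gamma_j\in\mathbb R$ and $\theta_j\in\Theta$. Let $m(u)$ be the vector of moments of $u$ of order less than $2^N$. The differential operators in the next proof were used by Liu and Moitra (2021, 2022) in the robust learning of normal mixtures.

**Lemma 5.** *Uniformly over $u\in\mathcal U$:*

*(a) $|u(x)|\le C|m(u)|\exp\{C|x|-\frac12\min_jx^\top\Sigma_j^{-1}x\}$.*

*(b) Each partial derivative of $u$ of a fixed order is bounded by $C|m(u)|$.*

*(c) For some constant $T_0$, $|m(u)|\asymp\|u\|_1\asymp\int_{|x|\le T_0}|u|$.*

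*In addition, (d) nonzero polynomial multiples of distinct normal densities are linearly independent.*

*Proof.* Let $v(t)=\sum_{j\le N}\gamma_je^{p_j(t)}$, where $p_j=a_jt+b_jt^2$ has bounded complex coefficients. Put $D_j:=d/dt-p_j'$. Applied to $Ue^{p_i}$, the operator $D_j$ lowers the degree of the polynomial $U$ if $i=j$, and raises it by at most one otherwise. Hence $D_N^{2^{N-1}}\cdots D_2^2D_1v=0$.

Let $v_0=v,v_1,\dots,v_{2^N-1}=0$ be the results of applying these factors one at a time. If $v_{i+1}=D_jv_i$, then
$$
v_i(t)=e^{p_j(t)}v_i(0)+\int_0^te^{p_j(t)-p_j(s)}v_{i+1}(s)\,ds .
$$
Put $\bar p(t):=t\max_j\operatorname{Re}a_j+t^2\max_j\operatorname{Re}b_j$. For $0\le s\le t$ we have $\operatorname{Re}\{p_j(t)-p_j(s)\}\le\bar p(t)-\bar p(s)$. Backward induction gives, for $t\ge0$,
$$
|v(t)|\le e^{\bar p(t)}\sum_i|v_i(0)|\frac{t^i}{i!}\le Ce^{\bar p(t)+t}\max_{i<2^N}|v^{(i)}(0)|. \tag{12}
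$$

Apply (12) to the Fourier transform of $u$ along rays from the origin. This gives $|\hat u(\xi)|\le C|m(u)|e^{-c|\xi|^2}$, and (b) follows by Fourier inversion. Applying (12) to $u$ itself along rays, and using (b), gives (a).

By (a), $\|u\|_1\le C|m(u)|$. Also by (a), for large $T_0$ the region $|x|>T_0$ contributes a vector of length at most $|m(u)|/2$ to $m(u)$. This proves (c).

For (d), restrict a linear relation to a generic line through the origin, and annihilate all terms but one by powers of the $D_j$. The remaining term survives, because $D_j$ is injective on polynomial multiples of $e^{p_i}$ when $p_i\ne p_j$. ∎

**Lemma 6.** *Let $1\le\bar\rho<2$. Let $\mathcal H$ be the $L^2$ closure of the set of $u/f_*$ with $u\in\mathcal U$, $\|u\|_1\le1$ and all $\rho(\Sigma_j)\le\bar\rho$. Then $\mathcal H$ has an envelope $F$ with $EF^r<\infty$ for some $r>2$. It is Donsker, and $\sup_{\mathcal H}|P_nh^2-Eh^2|\to_p0$. The same holds after multiplication by a fixed indicator. For each fixed $T$, it also holds for $\{\mathbb I\{|x|\le T\}u/f_*:u\in\mathcal U,\ \|u\|_1\le1\}$.*

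In particular, $\|u\|_1\le\|u/f_*\|\le C\|u\|_1$ whenever all $\rho(\Sigma_j)\le\bar\rho$.

*Proof.* By Lemma 5 we may take $F=C\exp\{C|x|+(1-1/\bar\rho)q_*/2\}$. Then $EF^r<\infty$ whenever $r(1-1/\bar\rho)<1$, which allows some $r>2$. By Lemma 5(b), limits in $L^2$ are also locally uniform limits, so the bounds below extend to the closure.

For small $\delta$, choose $T$ with $T^2=C\log(1/\delta)$ and $\|F\mathbb I\{|x|>T\}\|\le\delta$. On $\{|x|\le T\}$ we have $f_*\ge\delta^{A}$ for a constant $A$. By Lemma 5(b) and the entropy bound for smooth functions (van der Vaart and Wellner, 1996, Theorem 2.7.1), the functions $u$ have a uniform $\delta^{A+1}$-net on this ball whose log-cardinality is at most $C_sT^d\delta^{-(A+1)d/s}$, for every integer $s\ge1$. For large $s$ this is $O(1/\delta)$.

Using $\pm F$ outside the ball, we obtain $e^{O(1/\delta)}$ brackets of $L^2$ size $O(\delta)$. The bracketing integral is finite, which gives the conclusions for $\mathcal H$ and for its product with an indicator. On a fixed ball, only the smoothness bound is needed. ∎

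**Lemma 7.** *Let $H^2(f):=\int(\sqrt f-\sqrt{f_*})^2$ and $\mathcal N_n:=\{f\in\mathcal F_M:H^2(f)\le A\log n/n\}$. For a large constant $A$, with probability tending to one, $L_n<0$ on $\mathcal F_M\setminus\mathcal N_n$.*

*Proof.* The mixture density is Lipschitz in its parameters, with constant $Ce^{-c|x|^2}$. A parameter grid of mesh $n^{-2}$ therefore gives at most $n^C$ functions $\bar f$ with $\int\bar f\le1+1/n$, such that every $f\in\mathcal F_M$ lies below one of them. If $f\le\bar f$, then $H(\bar f)\ge H(f)-n^{-1/2}$. Moreover,
$$
Ee^{L_n(\bar f)/2}=\Big(\int\sqrt{\bar ff_*}\Big)^n\le\exp\{1/2-nH^2(\bar f)/2\}.
$$
Markov's inequality and a union bound complete the proof. ∎
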